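# Kähler hyperbolicity is Zariski open

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Wu proved that Gromov's Kähler hyperbolicity is stable under small deformations. We prove that it is Zariski open: in any family of compact complex manifolds, the fibres that are not Kähler hyperbolic are parametrized by a closed analytic subset of the base. In projective families we prove the same for Kähler $k$-hyperbolicity and for balanced hyperbolicity. The main new tool is an effective Demailly–Păun criterion that involves only subvarieties of bounded degree. We also answer a question of Fu and Wu on balanced hyperbolicity in the negative, in every dimension at least four.

## 1. Introduction

A closed form on a compact manifold $X$ is *$\tilde d$-bounded* if its lift to the universal cover has a bounded primitive. This depends only on its cohomology class. We write $V(X)\subset H^*(X,\mathbb R)$ for the graded subspace of such classes.

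A compact connected complex manifold $X$ of dimension $n\ge2$ is

- *Kähler hyperbolic* if $V(X)$ contains a Kähler class [Gr];
- *Kähler $k$-hyperbolic* if $V(X)$ contains the $k$-th power of a Kähler class [FWW];
- *balanced hyperbolic* if $V(X)$ contains a balanced class, that is, the class of a closed strictly positive $(n-1,n-1)$-form [MP].

A *family* is a proper smooth holomorphic map $\pi:\mathcal X\to S$ with connected fibres $X_s$, over a reduced complex space. A subset of $S$ is *Zariski open* if its complement is a closed analytic subset.

### Previous results

Khelifati [Kh] proved that Kähler hyperbolicity is stable under small deformations when $h^{2,0}=0$. The strongest results known to us are those of Fu and Wu [FW].

1. Kähler hyperbolicity is open in the Euclidean topology of the base, but it is not closed [FW, Theorems 1.1 and 1.2].
2. Small deformations of a Kähler $k$-hyperbolic $n$-fold are Kähler $\ell$-hyperbolic when $2\ell\ge n+k$ [FW, Theorem 1.5].
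3. Balanced hyperbolicity is not open in dimensions $n\ge5$. In their examples the nearby fibres are not balanced. They ask whether openness holds when the nearby fibres are balanced [FW, Question 1.3].

### New results

**Theorem A.** *In any family $\pi:\mathcal X\to S$, the set of $s\in S$ such that $X_s$ is Kähler hyperbolic is Zariski open. If $\pi$ is a morphism of algebraic varieties, this set is open in the algebraic Zariski topology.*

The other fibres are not assumed to be Kähler. Thus, if one fibre over a disc is Kähler hyperbolic, then all fibres outside a discrete subset of the whole disc are. Over an irreducible algebraic curve, in an algebraic family, there are only finitely many exceptions. Exceptions do occur, by [FW, Theorem 1.2].

Kähler hyperbolicity implies Kobayashi hyperbolicity [Gr]. So over an irreducible base, one Kähler hyperbolic fibre forces the fibres over a dense Zariski open set to be Kobayashi hyperbolic.

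Theorem A is a special case of the following.

**Theorem B.** *Let $\mathsf P$ be Kähler $k$-hyperbolicity for a fixed $k$, or balanced hyperbolicity. Let $\pi:\mathcal X\to S$ be a family and $L$ a holomorphic line bundle on $\mathcal X$. Then*
$$\{s\in S:\ L|_{X_s}\text{ is ample and }X_s\text{ has }\mathsf P\}$$
*is Zariski open. If $\pi$ and $L$ are algebraic, it is open in the algebraic Zariski topology.*

For $1<k<n$ and for balanced hyperbolicity, even the Euclidean openness in Theorem B goes beyond [FW]. In particular, the question of Fu and Wu has a positive answer for projective families. In general the answer is negative.

**Theorem C.** *For every $n\ge4$ there is a family $(X_{s,t})_{(s,t)\in\mathbb C^2}$ of compact complex $n$-folds such that $X_{0,0}$ is balanced hyperbolic and, for every $t\ne0$:*

1. *$X_{t,t}$ is balanced but not balanced hyperbolic;*
2. *$X_{0,t}$ is not balanced.*

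We do not settle the question for non-projective families of threefolds.

The obstacle to Theorem A is that a Kähler class in $V(X)$ need not be rational, and need not remain of type $(1,1)$ under deformation. Zariski openness of ampleness therefore does not apply. Demailly and Păun [DP, Theorem 0.9] transport Kähler classes away from a *countable* union of analytic subsets; see [LS] for a recent extension. Countably many subsets arise because their numerical criterion involves subvarieties of all degrees. We show that bounded degree suffices, at the cost of an arbitrarily small error.

**Theorem D.** *Let $X\subsetneq\mathbb P^N$ be a smooth irreducible projective variety of dimension $n$ and degree $d$, with hyperplane class $h$. Let $0<\varepsilon\le1$ and put*
$$D=(4n^2Nd/\varepsilon)^{3^{n-1}}.$$
*Suppose that $\alpha\in H^{1,1}(X,\mathbb R)$ satisfies*
$$0\le\int_Z\alpha^{\dim Z}\le\deg Z$$
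*for every irreducible subvariety $Z\subset X$ of degree at most $D$. Then $\alpha+\varepsilon h$ is a Kähler class.*

The idea of applying Deligne's theorems to $V$ over the Hilbert scheme is due to Fu and Wu. We use it in a form that also respects cup products and cycle classes.

## 2. Results used

The subspace $V(X)$ is an ideal, and it is preserved by pull-back under smooth maps of compact manifolds. It contains the area class when $X$ is a curve of genus at least two. It vanishes when $\pi_1(X)$ is amenable. For these facts see [Gr] and [BKS], in particular [BKS, Theorem 3.2].

We also use the following theorems.

**(F1)** [DP, Theorem 0.1]. A nef class $\beta$ on a compact Kähler manifold is Kähler if $\int_W\beta^{\dim W}>0$ for every irreducible subvariety $W$ of positive dimension.

**(F2)** [Po]. Let $\beta,\eta$ be nef classes on a compact Kähler $p$-fold with $\beta^p>p\,\beta^{p-1}\eta$. Then $\beta-\eta$ contains a Kähler current. By Demailly's regularization theorem [Dm], the current may be taken with analytic singularities: its local potentials are $\frac b2\log\sum|f_j|^2+O(1)$, with $b>0$ and $f_j$ holomorphic.

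**(F3)** [WN, Theorem A], [FX, Theorem A.2]. Let $X$ be a projective $n$-fold and $c\in H^{n-1,n-1}(X,\mathbb R)$. The following are equivalent:

- $c$ is balanced;
- $c$ is strictly positive on every nonzero closed positive $(1,1)$-current;
- $c$ lies in the interior of the convex cone $\mathcal M(X)$ generated by the classes $\mu_*(\omega_1\cdots\omega_{n-1})$, where $\mu:Y\to X$ is a birational morphism of projective manifolds and the $\omega_i$ are Kähler classes on $Y$.

**(F4)** [De1, §4.1 and Théorème 4.2.6]. For a smooth projective morphism to a smooth connected algebraic variety, the monodromy representation on cohomology is semisimple. The invariant classes form a sub-Hodge structure of the cohomology of each fibre, and this Hodge structure is independent of the fibre.

**(F5)** [CY, Theorem 2.11]. A Kähler hyperbolic manifold has ample canonical bundle.

For Siu's decomposition, Skoda's lemma and Nadel vanishing we refer to [Dm]. We normalize $dd^c$ so that $dd^c\log|z|$ is the current of integration on $\{z=0\}$.

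## 3. Proof of Theorem D

We trap a subvariety that violates (F1) in a descending chain of subvarieties of bounded degree. This type of induction is familiar from Siu's effective Matsusaka theorem [Si]. Step 1 below is a transcendental version of the differentiation argument of [EKL], and Step 2 is the classical Bombieri–Skoda estimate.

**Lemma 3.1.** *Let $X\subsetneq\mathbb P^N$ be a projective manifold and $\beta$ a nef class on $X$. Let $W\subsetneq Z\subset X$ be irreducible subvarieties with $\dim W=q\ge1$, $\dim Z=p$ and $\deg Z=e$. Suppose that $0<\delta\le1\le M$ and*
$$\int_W\beta^q=0,\qquad \int_Z\beta^p>p\delta\int_Z\beta^{p-1}h,\qquad \int_Z\beta h^{p-1}\le Me.$$
*Then some hypersurface of degree at most $pNMe^2/\delta$ contains $W$ but not $Z$.*

*Proof.* Put $r=N-p$. For each smooth point $x$ of $Z$ there are forms $F_1,\dots,F_r$ of degree $e$ that vanish on $Z$ and have independent differentials at $x$. Indeed, a general linear projection to $\mathbb P^{p+1}$ maps $Z$ onto a hypersurface of degree $e$ that is smooth at the image of $x$. The tangent hyperplane at $x$ of the cone over this hypersurface is a general hyperplane containing the tangent space of $Z$.

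Some $r\times r$ minor of the Jacobian matrix of the $F_i$ is nonzero at $x$. It has degree $r(e-1)\le Ne$ and vanishes on $Z_{\rm sing}$. This proves the lemma if $W\subset Z_{\rm sing}$, so assume that $W$ meets $Z_{\rm reg}$.

Let $\mu:\tilde Z\to Z$ be a projective resolution that is an isomorphism over $Z_{\rm reg}$. Let $\theta$ be a smooth closed $(1,1)$-form on $X$ representing $\beta-\delta h$. By (F2) there is a positive current
$$T=\mu^*\theta+dd^c\varphi$$
with analytic singularities, where $\varphi\le0$. We also regard $\varphi$ as a function on $Z_{\rm reg}$.

**Step 1. At every $x\in W\cap Z_{\rm reg}$, the Lelong number satisfies $\nu(T,x)\ge\delta/(Ne)$.**

Near $x$ write $\varphi=\frac b2\log\sum|f_j|^2+O(1)$. Then $\nu(T,x)=bm$, where $m=\min_j\operatorname{ord}_xf_j$. Choose $\xi\in T_xZ$ on which the degree $m$ Taylor term of some $f_j$ is nonzero.

Take $F_1,\dots,F_r$ as above for the point $x$. Let $\hat Z\subset\mathbb C^{N+1}$ be the affine cone over $Z$, and let $\hat x\in\hat Z$ lie over $x$. Consider the vector fields
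$$G\longmapsto\det\frac{\partial(G,F_1,\dots,F_r)}{\partial(y_{i_0},\dots,y_{i_r})},\qquad i_0<\dots<i_r,$$
on $\mathbb C^{N+1}$. Their coefficients are homogeneous of degree $a+1$, where
$$a=r(e-1)-1\le Ne.$$
They annihilate the $F_i$, and by Cramer's rule they span $T_{\hat x}\hat Z$. Choose a linear combination $v$ whose value at $\hat x$ projects to $\xi$. The field $v$ is tangent to $\hat Z$ near $\hat x$. Since $\hat Z$ is irreducible, $v$ preserves its ideal, and so the local flow $\Phi_z$ of $v$ preserves $\hat Z$.

Homogeneity gives $\Phi_{\lambda^{-a}z}(\lambda y)=\lambda\Phi_z(y)$. The total space of $\mathcal O_{\mathbb P^N}(-a)$ is the quotient of $(\mathbb C^{N+1}\setminus0)\times\mathbb C$ by $(y,z)\sim(\lambda y,\lambda^{-a}z)$. Hence $[y,z]\mapsto[\Phi_z(y)]$ is well defined near its zero section.

Let $\tilde W\to W$ be a projective resolution. We obtain a holomorphic map
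$$\Phi:\mathcal N\longrightarrow Z,$$
where $\mathcal N$ is a small disc bundle in the pull-back of $\mathcal O(-a)$ to $\tilde W$. On the zero section, which we identify with $\tilde W$, this is the natural map to $Z$.

The function $\psi=\varphi\circ\Phi$ is defined on $\Phi^{-1}(Z_{\rm reg})$, the complement of a proper analytic subset of $\mathcal N$. Let $\tilde x\in\tilde W$ lie over $x$. By the choice of $\xi$, on the disc of $\mathcal N$ through $\tilde x$ some $f_j\circ\Phi$ vanishes to order exactly $m$. In particular $\psi\not\equiv-\infty$. Since $\psi\le0$, it extends to a $\Phi^*\theta$-plurisubharmonic function on $\mathcal N$.

Near $\tilde x$ write $f_j\circ\Phi=z^{m'}g_j$, where $z$ is a fibre coordinate and the holomorphic functions $g_j$ do not all vanish identically on $\tilde W$. Then $m'\le m$. The generic Lelong number of $\psi$ along $\tilde W$ is $\nu'=bm'\le\nu(T,x)$. By Siu's decomposition,
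$$R=\Phi^*\theta+dd^c\psi-\nu'[\tilde W]\ge0.$$
Near $\tilde x$, a potential of $R$ has the form $\frac b2\log\sum|g_j|^2+O(1)$, which is not identically $-\infty$ on $\tilde W$. As $\tilde W$ is connected, $R$ restricts to a closed positive current on $\tilde W$. The normal bundle of $\tilde W$ in $\mathcal N$ has class $-ah$, so the restriction has class
$$\beta-\eta h,\qquad \eta=\delta-a\nu'.$$

Suppose $\eta>0$. Pairing this current with the products $\beta^jh^{q-1-j}$ of nef classes gives
$$\int_W\beta^q\ge\eta\int_W\beta^{q-1}h\ge\dots\ge\eta^q\int_Wh^q>0,$$
contrary to the hypothesis. Hence $\delta\le a\nu'\le Ne\,\nu(T,x)$.

**Step 2. Construction of the hypersurface.**

Put $c=\delta/(Ne)$. Fix $x\in W\cap Z_{\rm reg}$ and a finite linear projection $\rho:Z\to\mathbb P^p$ that is étale at $x$. The closed positive current $T'=(\rho\mu)_*T$ has degree
$$d'=\int_Z(\beta-\delta h)h^{p-1}\le Me.$$
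By Step 1, $\nu(T',\rho(y))\ge c$ for all $y\in W$ near $x$. By Skoda's lemma, the multiplier ideal $\mathcal I$ of $(p/c)T'$ vanishes at these points $\rho(y)$.

Nadel vanishing gives $H^i(\mathbb P^p,\mathcal I(l-p-1))=0$ for $i>0$ and all integers $l>pd'/c$. Put $k=\lfloor pd'/c\rfloor$. Then $H^i(\mathbb P^p,\mathcal I(k-i))=0$ for $1\le i\le p$. By Castelnuovo–Mumford regularity, the nonzero sheaf $\mathcal I(k)$ is globally generated.

Pull back a nonzero section by the projection. This gives a form of degree $k\le pNMe^2/\delta$ on $\mathbb P^N$. It vanishes on an open subset of $W$, hence on $W$. It does not vanish on $Z$, because $\rho$ is surjective. ∎

*Proof of Theorem D.* Suppose that $\alpha+\varepsilon h$ is not Kähler. Then
$$t=\inf\{t':\alpha+t'h\text{ is Kähler}\}\ge\varepsilon,$$
and $\beta=h+\alpha/t$ is nef but not Kähler. By (F1) there is an irreducible $W$ of dimension $q\ge1$ with $\int_W\beta^q=0$.

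Let $Z\supset W$ be an irreducible subvariety of $X$ of dimension $p$ and degree $e\le D$. General linear sections of $Z$ are effective cycles of degree $e$. The hypothesis therefore gives $0\le\int_Z\alpha^jh^{p-j}\le e$ for $0\le j\le p$. It follows that
$$\int_Z\beta^p\ge\int_Z\beta^{p-1}h\ge e,\qquad \int_Z\beta h^{p-1}\le\frac{2e}{\varepsilon}.$$
In particular $Z\neq W$, and Lemma 3.1 applies with $\delta=1/(2n)$ and $M=2/\varepsilon$. By Bézout's theorem, $W$ lies in an irreducible subvariety of $Z$ of dimension $p-1$ and degree at most $Ce^3$, where $C=4n^2N/\varepsilon$.

Starting from $Z_0=X$, we obtain irreducible subvarieties $Z_j\supsetneq W$, for $0\le j\le n-1$, with
$$\dim Z_j=n-j,\qquad C\deg Z_j\le(Cd)^{3^j}\le D.$$
The irreducible curve $Z_{n-1}$ then strictly contains $W$, contradicting $q\ge1$. ∎

## 4. Transport of Kähler classes

In this section $S$ is a smooth connected quasi-projective variety, and $\mathcal X\subset\mathbb P^N\times S$ is an algebraic family of $n$-folds. We may assume $N>n$.

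Let $\gamma:[0,1]\to S$ be a smooth path from $o$ to $s$. Flat transport identifies each $H^*(X_{\gamma(t)},\mathbb R)$ with $H=H^*(X_o,\mathbb R)$. Let $\Pi^j_t$ be the Hodge projector of $H_{\mathbb C}$ onto $\bigoplus_{p-q=j}H^{p,q}(X_{\gamma(t)})$. Define real, degree-preserving operators by
$$\Theta_t=\sqrt{-1}\sum_j j\,\Pi_t^j,\qquad A_t=\sum_j\dot\Pi_t^j\,\Pi_t^j,\qquad \dot g_t=A_tg_t,\quad g_0=1.$$
Differentiating $\Pi^j\Pi^l=\delta_{jl}\Pi^j$ gives
$$[A_t,\Pi_t^j]=\dot\Pi_t^j,\qquad \Pi_t^jA_t\Pi_t^j=0.\tag{1}$$
Let
$$\tau_\gamma:H^*(X_o,\mathbb R)\longrightarrow H^*(X_s,\mathbb R)$$
be $g_1$ followed by flat transport. On $H^{1,1}$ this is the transport used in [DP].

The next lemma is a form of the familiar fact that, over an algebraic base, Hodge structures move in an orbit of the algebraic monodromy group.

**Lemma 4.1.**

1. *$\tau_\gamma$ is a ring isomorphism that preserves Hodge types and integrals, and $\tau_\gamma V(X_o)=V(X_s)$.*
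2. *If the flat transport of a class $c$ has type $(p,p)$ all along $\gamma$, then $\tau_\gamma c$ is its flat transport. In particular $\tau_\gamma h=h$.*
3. *If $\mu:\mathcal Y\to\mathcal X$ is a fibrewise birational morphism of two such families over $S$, then $\tau_\gamma\mu_*=\mu_*\tau_\gamma$.*

*Proof.* By (1), $g_t^{-1}\Pi_t^jg_t$ is constant, so Hodge types are preserved. In part 2, $\Pi_t^0c=c$ for all $t$, so $A_tc=0$. Part 3 holds because $\mu_*$ is flat and commutes with the projectors.

Let $G\subset GL(H)$ be the real Zariski closure of the monodromy group, and let $\mathfrak g$ be its Lie algebra. Flat transport is induced by orientation-preserving diffeomorphisms. So it preserves the cup product, the integral and $V$, and therefore $G$ does too. It remains to show that $g_1\in G$. For this it suffices to show that $A_t\in\mathfrak g$ for all $t$.

By (F4), $G$ is reductive. Hence $\mathfrak g$ is the common annihilator of the spaces $I^{a,b}$ of monodromy invariants in $H^{\otimes a}\otimes(H^\vee)^{\otimes b}$ [De2, Proposition 3.1]. By the Künneth formula and Poincaré duality, these tensor spaces are the cohomology of the fibres of the fibre powers of $\mathcal X$. The identification involves Tate twists, which do not affect $\Theta_t$.

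So (F4) shows that $\Theta_t$, acting on tensors as a derivation, preserves $I^{a,b}$ and acts there independently of $t$. Consequently
$$\dot\Theta_t\in\mathfrak g,\qquad[\Theta_t,\mathfrak g]\subset\mathfrak g.$$
The operator $\operatorname{ad}\Theta_t$ on $\operatorname{End}H$ is semisimple. It is therefore bijective on its image $\mathfrak m$, and also on the invariant subspace $\mathfrak m\cap\mathfrak g$. By (1), we have $A_t\in\mathfrak m$ and $[A_t,\Theta_t]=\dot\Theta_t\in\mathfrak m\cap\mathfrak g$. Hence $A_t\in\mathfrak g$. ∎

**Proposition 4.2.** *Let $\omega$ be a Kähler class on $X_o$. There is a nonempty algebraic Zariski open set $U\subset S$ such that $\tau_\gamma\omega$ is Kähler for every smooth path $\gamma$ from $o$ to a point of $U$.*

*Proof.* Rescale $\omega$ so that $h-\omega$ is Kähler. Choose $0<\varepsilon\le1$ such that $\alpha=\omega-\varepsilon h$ is Kähler. Every effective $p$-cycle $Z_o$ on $X_o$ then satisfies
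$$0\le\int_{Z_o}\alpha^p\le\deg Z_o.\tag{2}$$

Let $D$ be the bound of Theorem D, which is the same for all fibres. Effective cycles of degree at most $D$ in the fibres are parametrized by a relative Chow variety. This variety is projective over $S$ and has finitely many irreducible components. Let $U$ be the complement of the images of the components that do not surject onto $S$.

Let $s\in U$, and let $Z\subset X_s$ be irreducible of dimension $p$ and degree at most $D$. We claim that every flat transport of $[Z]$, to any fibre, is the class of an effective cycle.

The point $(Z,s)$ lies on a component $\mathcal C$ that surjects onto $S$. Let $\tilde S$ be the universal cover of $S$, and let $\mathcal C'$ be the connected component of $\mathcal C\times_S\tilde S$ through a lift of $(Z,s)$. Since $\mathcal C'$ is a covering space of $\mathcal C$, its image in $\tilde S$ has nonempty interior. The map $\mathcal C'\to\tilde S$ is also proper, so by Remmert's theorem it is surjective. In the flat trivialization over $\tilde S$, the cycle class is constant on $\mathcal C'$. This proves the claim.

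By Lemma 4.1(2), we now have $[Z]=\tau_\gamma[Z_o]$ for an effective cycle $Z_o$ on $X_o$ of the same degree. By Lemma 4.1(1) and (2) above,
$$\int_Z(\tau_\gamma\alpha)^p=\int_{Z_o}\alpha^p\in[0,\deg Z].$$
Theorem D shows that $\tau_\gamma\omega=\tau_\gamma\alpha+\varepsilon h$ is Kähler. ∎

**Proposition 4.3.** *Let $\mathsf P$ be as in Theorem B. If $X_o$ has $\mathsf P$, then all fibres over some nonempty algebraic Zariski open subset of $S$ have $\mathsf P$.*

*Proof.* Suppose that $\omega$ is Kähler and $\omega^k\in V(X_o)$. Then $(\tau_\gamma\omega)^k=\tau_\gamma(\omega^k)\in V(X_s)$, and Proposition 4.2 settles the case of Kähler $k$-hyperbolicity.

Now let $c\in V(X_o)$ be a balanced class. We first move $o$ to a very general point.

Transport $c$ along the radii of a small ball centred at $o$. This gives a continuous family of classes $c_s\in V(X_s)$ of type $(n-1,n-1)$. They are balanced for $s$ near $o$. Otherwise (F3) gives points $s_i\to o$ and closed positive $(1,1)$-currents $T_i$ on $X_{s_i}$, of Fubini–Study mass one, with $c_{s_i}\cdot T_i\le0$. A weak limit of a subsequence is a nonzero closed positive $(1,1)$-current $T$ on $X_o$ with $c\cdot T\le0$, which is impossible.

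The family is defined over a countable algebraically closed field $K\subset\mathbb C$. By the preceding paragraph and Baire's theorem, we may assume that $o$ lies on no proper subvariety of $S$ defined over $K$. Thus $o$ gives an embedding $K(S)\subset\mathbb C$.

By (F3), for small $\varepsilon>0$ we can write $c$ as a finite sum
$$c=\varepsilon h^{n-1}+\sum_j\mu_{j*}(\omega_{j,1}\cdots\omega_{j,n-1}).$$
Here $\mu_j:Y_j\to X_o$ are birational morphisms of projective manifolds and the $\omega_{j,i}$ are Kähler classes.

The $\mu_j$ are defined over a finitely generated extension of $K(S)$ inside $\mathbb C$. Spreading out, we obtain:

- a smooth connected affine variety $S'$ with a dominant morphism to $S$, and a point $o'\in S'$ over $o$;
- smooth projective families $\mathcal Y_j\to S'$, with fibrewise birational morphisms $\mathcal Y_j\to\mathcal X\times_SS'$ that restrict to $\mu_j$ over $o'$.

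Apply Proposition 4.2 over $S'$ to the finitely many classes $\omega_{j,i}$. There is a nonempty Zariski open set $U'\subset S'$ such that all $\tau_\gamma\omega_{j,i}$ are Kähler for paths $\gamma$ from $o'$ to $U'$. By Lemma 4.1,
$$\tau_\gamma c=\varepsilon h^{n-1}+\sum_j\mu_{j*}(\tau_\gamma\omega_{j,1}\cdots\tau_\gamma\omega_{j,n-1}).$$
This class lies in $V$ and in the interior of $\mathcal M$. So the fibres over $U'$ are balanced hyperbolic. By Chevalley's theorem, the image of $U'$ contains a nonempty Zariski open subset of $S$. ∎

## 5. Proofs of Theorems A and B

### Theorem B for algebraic families

The locus where $L$ is ample is Zariski open, and locally over it a power of $L$ embeds the family in projective space. So we may assume $\mathcal X\subset\mathbb P^N\times S$, with $S$ possibly singular and reducible.

Let $\Sigma\subset S$ be the set where $\mathsf P$ fails, and let $T$ be an irreducible component of its Zariski closure. Then $\Sigma\cap T$ is Zariski dense in $T$.

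Suppose that the fibre over some point of $T$ has $\mathsf P$. Apply Proposition 4.3 over a resolution of an affine neighbourhood of that point in $T$. It follows that $\mathsf P$ holds over a nonempty Zariski open subset of $T$, contradicting the density of $\Sigma\cap T$. Hence $T\subset\Sigma$ for every $T$, and $\Sigma$ is Zariski closed.

### Theorem B for analytic families

Let $\Omega\subset S$ be the set in the statement. The point requiring care is that $S\setminus\Omega$ must also be analytic near fibres on which $L$ is not ample.

Analyticity is a local condition, so we may assume that $S$ is connected and Stein. Any intersection of closed analytic subsets is analytic. It therefore suffices to find, for each $o\in\Omega$, a Zariski open subset of $S$ that contains $o$ and lies in $\Omega$.

Choose $m$ such that $L^m|_{X_o}$ is very ample and has no higher cohomology. By Grauert's base change theorem and Cartan's Theorem A, there are sections
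$$\sigma_0,\dots,\sigma_N\in H^0(\mathcal X,L^m)$$
that embed $X_o$. They fail to embed $X_s$ exactly when they fail to span $H^0(\zeta,L^m|_\zeta)$ for some subscheme $\zeta\subset X_s$ of length two. This condition defines a closed analytic subset of the blow-up of $\mathcal X\times_S\mathcal X$ along the diagonal, which is proper over $S$. Hence the set $U\ni o$ over which the $\sigma_i$ embed the fibres is Zariski open.

These embedded fibres have a common Hilbert polynomial $\chi$. Let $\mathcal H$ be the corresponding Hilbert scheme of $\mathbb P^N$. For large $l$, it embeds in the Grassmannian of quotients of $\operatorname{Sym}^l\mathbb C^{N+1}$ of rank $r=\chi(l)$, and so in a projective space by Plücker coordinates. For large $l$, the sheaf $\mathcal O(l)$ also has no higher cohomology on any member of $\mathcal H$. Thus, over $U$, the coherent sheaf $\mathcal F=\pi_*L^{ml}$ is locally free of rank $r$ and commutes with base change.

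By Cartan's Theorem A there is a morphism $\mathcal F\to\mathcal O_S^r$ that is an isomorphism at $o$. It is then an isomorphism over a Zariski open set $U'$ with $o\in U'\subset U$. Let $\mathbf p$ be the tuple of maximal minors of the composite
$$\operatorname{Sym}^l\mathbb C^{N+1}\otimes\mathcal O_S\longrightarrow\mathcal F\longrightarrow\mathcal O_S^r.$$
These minors are holomorphic functions on all of $S$. For $s\in U'$ they are the Plücker coordinates of the Hilbert point of $X_s$.

By the algebraic case, the smooth connected varieties with property $\mathsf P$ form a Zariski open subset $\mathcal H_{\mathsf P}\subset\mathcal H$. Choose a homogeneous polynomial $Q$ that vanishes on $\mathcal H\setminus\mathcal H_{\mathsf P}$ but not at $\mathbf p(o)$. Then $U'\cap\{Q(\mathbf p)\ne0\}$ is Zariski open in $S$, contains $o$, and lies in $\Omega$. This proves Theorem B. ∎

### Theorem A

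Apply Theorem B with $k=1$ and $L=K_{\mathcal X/S}$. By (F5), $L$ is ample on every Kähler hyperbolic fibre. ∎

## 6. Proof of Theorem C

The construction is modelled on the non-balanced deformations of the Iwasawa manifold [AB]. The use of products of loops to test hyperbolicity comes from [FW, §7].

### The family

Let $E=\mathbb C/\mathbb Z[i]$, and let $I$ be the Iwasawa threefold. It has a holomorphic coframe $\varphi^1,\varphi^2,\varphi^3$ with
$$d\varphi^1=d\varphi^2=0,\qquad d\varphi^3=\varphi^2\wedge\varphi^1.$$
The form $\varphi^1$ is the pull-back of $dz$ under a holomorphic submersion $I\to E$ whose fibres are tori.

Choose curves $C_1,C_2$ of genus at least two with finite maps $u_j:C_j\to E$. Put $a_j=u_j^*dz$ and $Y=C_1\times C_2$. Using $u_1$, form the fibre product
$$q:M=Y\times_EI\longrightarrow Y.$$
We omit pull-backs from the notation. On $M$ we have $\varphi^1=a_1$, and $\varphi^2,\varphi^3$ restrict to a coframe on each fibre of $q$.

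Let $J_{s,t}$ be the almost complex structure on $M$ whose $(1,0)$-forms are spanned by those of $Y$ together with
$$\phi=\varphi^2+t\,\bar a_1+s\,\bar a_2,\qquad \vartheta=\varphi^3.$$
Then
$$d\phi=0,\qquad d\vartheta=\phi\wedge a_1+F,\qquad F=t\,a_1\wedge\bar a_1+s\,a_1\wedge\bar a_2.\tag{3}$$
No $(0,2)$-terms occur. On $M\times\mathbb C^2$, adjoin the $(1,0)$-forms $ds$ and $dt$. The only change in (3) is that $d\phi=dt\wedge\bar a_1+ds\wedge\bar a_2$, which again has no $(0,2)$-part. By the Newlander–Nirenberg theorem, the manifolds $M_{s,t}=(M,J_{s,t})$ form a holomorphic family of fourfolds. Set
$$X_{s,t}=M_{s,t}\times E^{n-4}.$$

### $X_{t,t}$ is balanced

Suppose that $\kappa$ is a Kähler form on $Y$ with $\int_Y\kappa\wedge F=0$. Then the Laplace equation $\kappa\wedge(F+\bar\partial\partial f)=0$ has a complex solution $f$ on $Y$. Put
$$\vartheta'=\vartheta+\partial f,\qquad \eta_1=i\phi\wedge\bar\phi,\qquad\eta_2=i\vartheta'\wedge\overline{\vartheta'},\qquad\omega=\kappa+\eta_1+\eta_2.$$
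The form $\omega$ is a Hermitian metric on $M_{s,t}$, and
$$\omega^3=3\kappa^2\wedge(\eta_1+\eta_2)+6\kappa\wedge\eta_1\wedge\eta_2.\tag{4}$$
By (3) and the choice of $f$, we have $\kappa^2\wedge d\vartheta'=0$ and $\kappa\wedge\eta_1\wedge d\vartheta'=0$. Hence $d\omega^3=0$. The product of $\omega$ with a flat metric is then a balanced metric on $X_{s,t}$.

When $s=t$, we have $F=t\,a_1\wedge\bar b$ with $b=a_1+a_2$. The form
$$\kappa_0=ia_1\wedge\bar a_1+ib\wedge\bar b$$
satisfies $\kappa_0\wedge F=0$. Its class is the pull-back of an ample class under the finite map $(u_1,u_1+u_2):Y\to E^2$, so it contains a Kähler form $\kappa$. Therefore $X_{t,t}$ is balanced.

### $X_{0,0}$ is balanced hyperbolic

Here $F=0$. Take $f=0$ and $\kappa=\kappa_1+\kappa_2$, where $\kappa_j$ is an area form on $C_j$. Both classes $[\kappa_j]$ lie in $V(M)$. Formula (4) becomes
$$\omega^3=6\kappa_2\wedge\bigl(\kappa_1\wedge(\eta_1+\eta_2)\bigr)+6\kappa\wedge(\eta_1\wedge\eta_2).$$
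Since $d\vartheta=\phi\wedge a_1$ and $\kappa_1\wedge a_1=0$, the forms $\kappa_1\wedge(\eta_1+\eta_2)$ and $\eta_1\wedge\eta_2$ are closed. As $V(M)$ is an ideal, it contains $[\omega^3]$. For the same reason it contains $[\omega^4]=12[\kappa^2\wedge\eta_1\wedge\eta_2]$.

The class of the $(n-1)$-st power of the product metric on $X_{0,0}$ lies in the ideal generated by $[\omega^3]$ and $[\omega^4]$. Hence $X_{0,0}$ is balanced hyperbolic.

### The obstructions

Let $t\ne0$, and let $\Omega$ be a closed strictly positive $(n-1,n-1)$-form on $X_{s,t}$. The form $\phi\wedge a_1$ has type $(2,0)$, so Stokes' theorem and (3) give
$$0=\int\Omega\wedge d\vartheta=t\int\Omega\wedge a_1\wedge\bar a_1+s\int\Omega\wedge a_1\wedge\bar a_2.\tag{5}$$
The first term on the right is nonzero, because $ia_1\wedge\bar a_1$ is semipositive and not identically zero. For $s=0$ this is a contradiction. Thus $X_{0,t}$ is not balanced.

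Now let $s$ be arbitrary, and suppose that $[\Omega]\in V(X_{s,t})$. Given simple closed curves $\gamma_j\subset C_j$, let $P\subset X_{s,t}$ be the preimage of $\gamma_1\times\gamma_2\subset Y$. This is a closed oriented manifold of real dimension $2n-2$. It is a torus bundle over a torus, so its fundamental group is solvable, hence amenable. Therefore $V(P)=0$ and $\int_P\Omega=0$.

The Poincaré duals of the cycles $\gamma_1\times\gamma_2$ span $H^1(C_1,\mathbb C)\otimes H^1(C_2,\mathbb C)$, which contains $[a_1\wedge\bar a_2]$. So the last integral in (5) vanishes, and (5) is again a contradiction. Hence $X_{s,t}$ is not balanced hyperbolic for any $t\neq0$. ∎
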